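\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)},leftmargin=*}

\newtheorem{IntroTheorem}{Theorem}
\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[subsection]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Ku}{\mathrm{Ku}}
\newcommand{\Cl}{\mathit{C}\ell}
\newcommand{\PP}{\mathbf{P}}
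\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\para}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1. ---}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Derived categories of quadric bundles of arbitrary corank and twisted stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a generically smooth flat family of quadrics, of any dimension and
with fibres of any corank, over a Noetherian scheme on which $2$ is invertible.
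We determine when its Kuznetsov component is equivalent, linearly over the base,
to the twisted derived category of a proper tame Deligne--Mumford stack. This
happens exactly when the locus of corank at least $2$ is the disjoint union of a
part satisfying the hypotheses of a theorem of Cheng and Olander, and a part near
which the family has compatible local diagonalizations. The base, the total
space, and the stack may all be singular. In characteristic $2$, we show that the
Kuznetsov component of every flat family of quadrics is the twisted derived
category of a gerbe with infinitesimal stabilizers.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}
The derived category of a family of quadrics has one component which does not
come from the base. Many applications, from cubic fourfolds to intersections of
quadrics, depend on recognizing it as the twisted derived category of a
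commutative space. The known general results of this kind concern mildly singular
fibres. Our aim is to decide when such a description exists for fibres of any
dimension and any corank, allowing the space to be a stack.

Let $\rho\colon Q\to S$ be a quadric bundle of relative dimension $N-2\geq1$,
defined by a fibrewise nonzero quadratic form $q\colon\sE\to\sL$ on a vector
bundle of rank $N$. Its \emph{Kuznetsov component} is given by
\[
\Dqc(Q)=\langle\Ku(Q),\ \rho^*\Dqc(S),\ \ldots,\
\rho^*\Dqc(S)\otimes\sO_\rho(N-3)\rangle .
\]
Write $S_c\subseteq S$ for the locus of fibres of corank at least $c$.
Kuznetsov \cite{Kuz1} identified $\Ku(Q)$ with the derived category of the even
Clifford algebra. When $S_2=\varnothing$, he showed that this algebra comes from
an Azumaya algebra on a double cover of $S$ if $N$ is even, and on a root stack
if $N$ is odd; see also \cite{ABB}. Even-dimensional fibres of corank $2$ were
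treated in special cases by Addington, Kuznetsov, and Xie in
\cite{Add,Kuz2,Xie}. The most general result is due to Cheng and Olander
\cite[Theorem 1]{CO}: $\Ku(Q)$ is the twisted derived category of a proper
algebraic space over $S$ provided that $N$ is even, $S_3=\varnothing$, $S_2$
contains no weakly associated point of $S$, and the \'etale double cover
$\tilde S_2\to S_2$ given by the two families of maximal linear spaces splits.

To go further, we use a second kind of degeneration. When $2$ is invertible,
call a closed subscheme $D\subset Q$ a \emph{frame} if, \'etale locally on $S$,
there are homogeneous coordinates in which
\[
Q=\mathrm V(a_1T_1^2+\cdots+a_NT_N^2)
\quad\text{and}\quad
D=\coprod\nolimits_{i=1}^N\mathrm V(a_i,\ T_j: j\neq i).
\]
So a frame selects $c$ points spanning the singular locus of each fibre of
corank $c$. Call $\rho$ \emph{generically smooth} if its discriminant is locally
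a nonzerodivisor.

\begin{IntroTheorem}\label{thm-existence}
Let $\rho\colon Q\to S$ be a quadric bundle, with $2$ invertible on $S$ if $N$ is
odd. Assume that $S_2$ is the disjoint union of closed subsets $Z$ and $Z'$ such
that:
\begin{enumerate}
\item $Z$ is empty if $N$ is odd; if $N$ is even, then $Z$ is disjoint from
$S_3$, it contains no weakly associated point of $S$, and $\tilde S_2\to S_2$
splits over $Z$; and
\item $Z'$ has an open neighbourhood over which $2$ is invertible, $\rho$ is
generically smooth, and $Q$ has a frame.
\end{enumerate}
Then there are a proper tame Deligne--Mumford stack $\sX$ over $S$, a class
$\beta\in\mathrm{Br}(\sX)$, and an $S$-linear equivalence
$\Dqc(\sX,\beta)\simeq\Ku(Q)$. If $N$ is even, then $\sX$ is an algebraic space
away from $Z'$, and is finite of degree $2$ away from $S_2$.
\end{IntroTheorem}

The theorem of Cheng and Olander is the case where $N$ is even and
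$Z'=\varnothing$. There is no bound on the corank along $Z'$. Our main result is
that nothing else can occur:

\begin{IntroTheorem}\label{thm-converse}
Let $\rho\colon Q\to S$ be a quadric bundle over a Noetherian scheme on which $2$
is invertible. Suppose that there is an $S$-linear equivalence
$\Dqc(\sX,\beta)\simeq\Ku(Q)$, where $\sX$ is a proper tame Deligne--Mumford
stack over $S$ and $\beta\in\mathrm{Br}(\sX)$. Let $Z\subseteq S$ be the set of
points over which $\sX$ has a fibre of positive dimension. Then $Z$ is an open
and closed subset of $S_2$ satisfying condition \textup{(i)} above, and $Q$ has a
frame over $S\setminus Z$.

In particular, if $\rho$ is generically smooth, then the conditions of
Theorem~\ref{thm-existence} are necessary and sufficient.
\end{IntroTheorem}

The partial converse in \cite[Proposition 7.27]{CO} assumes that the space and
the functor are locally the ones constructed there. Theorem~\ref{thm-converse}
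makes no assumption on the shape of either.

Cheng and Olander take care to include characteristic $2$. There, all of the
hypotheses can be removed once infinitesimal stabilizers are allowed:

\begin{IntroTheorem}\label{thm-two}
Let $\rho\colon Q\to S$ be any quadric bundle over a scheme of characteristic
$2$. There are a gerbe $\sX\to S$, locally the classifying stack of
$\alpha_2^N\rtimes\mu_2$, a class $\beta\in\mathrm{Br}(\sX)$, and an $S$-linear
equivalence $\Dqc(\sX,\beta)\simeq\Ku(Q)$.
\end{IntroTheorem}

For generically smooth families in characteristics $0$ and $2$, this settles the
question for all proper stacks with finite stabilizers. Two cases remain open.
We do not treat stacks which are not tame Deligne--Mumford in odd or mixed
characteristic. For families which are not generically smooth, our conditions are
necessary, but we prove them sufficient in general only \'etale locally on $S$:
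see \ref{cor-local}.

\heading{Applications}
Suppose that $2$ is invertible. Theorem~\ref{thm-existence} applies to every
generically smooth quadric bundle over a Dedekind scheme, however degenerate its
special fibres, and to every quadric bundle with regular total space over a
regular surface: see \ref{cor-low-dimension}. On the other hand, if $S_2$ has the
expected codimension $3$, then tame Deligne--Mumford stacks give nothing beyond
the theorem of Cheng and Olander: see \ref{cor-generic}. There are also families
for which a stack exists locally on $S$ but not globally: see
\ref{example-global}.

\heading{Methods and related work}
The passage from an order to an Azumaya algebra on a stack is due to Chan and
Ingalls \cite{CI1} for hereditary orders on curves, and to Faber, Ingalls, Okawa,
and Satriano \cite{FIOS}, following Reiten and Van den Bergh, for orders of global
dimension two on surfaces. See \cite{HKT} for conic bundles and \cite{DD} for
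resolutions of orders. Our local model \ref{lemma-diagonal} is the familiar
description of a skew polynomial ring by a crossed product, as in
\cite[\S3]{CI2}. We glue it to the spaces of \cite{CO} by means of a quotient of
a space of matrices by an orthogonal group, of the kind appearing in Hori's
duality \cite{Hor}. Theorem~\ref{thm-two} rests on viewing a Clifford algebra as
a Hopf--Galois extension, an idea found in \cite{PVO}.

Most of the work is in Theorem~\ref{thm-converse}. As in the reconstruction
theorem of Bondal and Orlov \cite{BO}, we follow the point objects of $\sX$.
Their rank varieties, in the sense of \cite{AAH}, partition a projective space,
and this controls the fibres of positive dimension. Where the fibres are finite,
a theorem of Linckelmann \cite{Lin} lets us replace the derived equivalence by a
Morita equivalence. We then determine the stabilizer groups and extract an
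orthogonal basis of $\sE$.

\heading{Outline}
Preliminaries are in \S\ref{sec-prelim}, and Theorems~\ref{thm-existence}
and~\ref{thm-two} are proved in \S\ref{sec-envelopes}. The tools concerning
exterior algebras are collected in \S\ref{sec-exterior}.
Theorem~\ref{thm-converse} is proved in \S\ref{sec-curves} and
\S\ref{sec-frame}, and \S\ref{sec-applications} contains the applications.

\heading{Conventions}
Derived categories are stable $\infty$-categories, and $S$-linear means linear
over $\Dqc(S)$. A Brauer class is the class of an Azumaya algebra $\sA$, and
$\Dqc(\sX,\beta)=\Dqc(\sX,\sA)$ is the category of $\sA$-modules in $\Dqc(\sX)$.
Projective bundles parameterize lines. A quadratic form is \emph{regular} if its
polar form is a perfect pairing.

\section{Derived categories and Clifford algebras}\label{sec-prelim}
In this section, we recall the description of $\Ku(Q)$ by the even Clifford
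algebra $\sC_0$ of $q$, together with the local structure of that algebra. When
$\sL$ is trivial, $\sC=\sC_0\oplus\sC_1$ denotes the full Clifford algebra.

\para{Base change}\label{base-change}
The categories $\Dqc(\sX,\sA)$ satisfy \'etale descent on $S$. Their base change
along a morphism $T\to S$ from an affine scheme is the corresponding category on
the derived fibre product: see \cite{BFN}. So $S$-linear equivalences can be base
changed. If $\sX$ is a proper tame Deligne--Mumford stack over a Noetherian
affine scheme, then the compact objects of $\Dqc(\sX,\sA)$ are the perfect
complexes: see \cite{HR}.

\begin{Lemma}\label{lemma-clifford}
There is an $S$-linear equivalence $\Ku(Q)\simeq\Dqc(S,\sC_0)$.
\end{Lemma}

\begin{proof}
Clifford multiplication by the tautological vector on $\PP\sE$ has as cokernel a
vector bundle on $Q$ with an action of $\sC_0$, a twist $\mathcal S$ of which lies
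in $\Ku(Q)$. It suffices to show, locally on $S$, that the action identifies
$\sC_0$ with $R\rho_*\mathcal End(\mathcal S)$, and that
$\mathcal S,\sO_Q,\ldots,\sO_\rho(N-3)$ generate $\Dqc(Q)$. Over a field this is
Kuznetsov's theorem \cite[Theorem 4.2]{Kuz1}, extended to all characteristics in
\cite[\S2.2]{ABB}. Both statements are preserved by affine base change, so we may
take $Q$ to be the universal quadric over $\ZZ$. The base is then Noetherian, so
a complex vanishes once its derived fibres over all points of $S$ do. This
reduces both statements to the case of a field.
\end{proof}

The equivalences we construct all come from the following criterion.

\begin{Lemma}\label{lemma-criterion}
Let $f\colon\sX\to S$ be an algebraic stack with an Azumaya algebra $\sA$ and a
homomorphism $f^*\sC_0\to\sA$. Suppose that, for each member $U$ of an affine
\'etale cover of $S$, the functor $R\Gamma(\sX_U,-)$ on $\Dqc(\sX_U,\sA)$ is
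conservative and commutes with sums, and that
$\sC_0(U)\to R\Gamma(\sX_U,\sA)$ is an isomorphism. Then
$\sA\otimes^L_{\sC_0}Lf^*(-)$ is an $S$-linear equivalence
$\Dqc(S,\sC_0)\to\Dqc(\sX,\sA)$.
\end{Lemma}

\begin{proof}
Over $U$, the functor takes a compact generator to a compact generator and is an
isomorphism on derived endomorphisms. Conclude by descent.
\end{proof}

\para{Corank two}\label{corank-two}
Suppose that $N$ is even and $S_3=\varnothing$, in any characteristic. \'Etale
locally, $\sL$ is trivial and $\sE$ is the orthogonal sum of a form $K$ of rank $2$
and a hyperbolic form. Then $S_2$ is the set where $q|_K$ vanishes, and $\sC_0$ is
a matrix algebra over
\[
B=\begin{pmatrix}\Cl_0(K)&\Cl_1(K)\\ \Cl_1(K)&\Cl_0(K)\end{pmatrix},
\]
whose modules are the $\ZZ/2$-graded $\Cl(K)$-modules. At a geometric point $s$ of
$S_2$, there are two simple $\sC_{0,s}$-modules. They are the half-spin modules of
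$\sE_s/K_s$, and so correspond to the two families of maximal linear spaces. We
identify them with the points of the cover $\tilde S_2$ of \cite[Lemma 4.12]{CO}.
The two diagonal idempotents of $B$ trivialize this cover.

\para{Local structure}\label{local-structure}
Let $S=\Spec A$, where $(A,\fm,k)$ is strictly Henselian and $2\in A^\times$, and
let $c$ be the corank of the closed fibre. Then $\sE=K\perp K'$, where $K'\neq0$ is
regular, $K$ has rank $c$, and $q(K)\subseteq\fm$. If $u\in K'$ has $q(u)=-1$, then
$v\mapsto vu$ identifies $\Cl(u^\perp)$ with $\sC_0$. Splitting off hyperbolic
planes shows that $\sC_0$ is a matrix algebra over
\[
B=\begin{cases}
\Cl(K)&\text{if $N-c$ is odd (\emph{type I}),}\\
\Cl(K\perp\langle1\rangle)=\Cl(K)\rtimes\langle\epsilon\rangle
&\text{if $N-c$ is even (\emph{type II}).}
\end{cases}
\]
Here $\epsilon^2=1$ and $\epsilon$ anticommutes with $K$. The inclusion
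$B\subseteq\sC_0$ takes an odd element $y\in\Cl(K)$ to $y\varpi$, for a fixed odd
unit $\varpi\in\Cl(K')$.

The coefficient of the top monomial makes $B$ a Frobenius $A$-algebra. It is
symmetric if $N$ is even. If $N$ is odd, its Nakayama automorphism is the
involution which is $-1$ on $K$ and on $\epsilon$. So the Serre functor of
$\mathrm{Perf}(B)$ relative to $A$ squares to the identity, and is the identity if
$N$ is even.

\section{Stack of envelopes}\label{sec-envelopes}
In this section, we prove Theorems~\ref{thm-existence} and~\ref{thm-two}. In both
cases, the Azumaya algebra is obtained from the Clifford algebra of a regular form
which receives a map from $\sE$.

\para{Envelopes}\label{envelopes}
Assume that $N$ is even or that $2$ is invertible. An \emph{envelope} of $q$ over
an $S$-scheme $T$ is a regular $\sL_T$-valued quadratic bundle $\sV$ of rank $N$,
together with a linear map $\phi\colon\sE_T\to\sV$ preserving the quadratic forms.
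The map $\phi$ need not be injective. Envelopes form an algebraic stack $\fV$ over
$S$. If $\sE=K\perp K'$ with $K'$ regular, then $\phi$ embeds $K'$ as an orthogonal
summand, so envelopes of $\sE$ are the same as envelopes of $K$.

Let $\tilde\fV\to\fV$ be the spectrum of the centre of $\Cl_0(\sV)$. It is an
\'etale double cover if $N$ is even and an isomorphism if $N$ is odd. The algebra
$\Cl_0(\sV)$ defines an Azumaya algebra $\sA$ on $\tilde\fV$, and $\phi$ induces a
homomorphism $\sC_0\to\sA$. Thus a geometric point of $\tilde\fV$ over $s$
determines a $\sC_{0,s}$-module, the simple module over the fibre of $\sA$. Call
it the \emph{spinor module} of the point.

The next statement is the theorem of Cheng and Olander in a form suited to gluing.
The local computation is essentially that of Xie in \cite[\S2.3]{Xie}.

\begin{Proposition}\label{prop-co}
Assume that $N$ is even, $S_3=\varnothing$, $S_2$ contains no weakly associated
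point, and $\sigma$ is a section of $\tilde S_2\to S_2$. Then there is an open
substack $M\subseteq\tilde\fV$, containing everything over $S\setminus S_2$, which
is a proper algebraic space over $S$ and satisfies the hypotheses of
\ref{lemma-criterion}.
\end{Proposition}

\begin{proof}
Let $M$ consist of the points over $S\setminus S_2$, and the points over
$s\in S_2$ whose spinor module has socle $\sigma(s)$. The assertions are \'etale
local, so take $K$ and $B$ as in \ref{corank-two}, with $\sigma$ constant. A point
of $\tilde\fV$ is then a regular binary form with an ordering of its isotropic
lines, receiving a map from $K$. Equivalently, it is a factorization
\[
q|_K=l_1l_2,\qquad l_1\colon K\to\sN,\quad l_2\colon K\to\sN^{-1},
\]
with $\sN$ a line bundle. The algebra $\sA$ is a matrix algebra over
$\mathcal End(\sO\oplus\sN)$, and $K$ acts through $l_1\colon\sO\to\sN$ and
$l_2\colon\sN\to\sO$. Over a point of $S_2$ one of the $l_i$ vanishes, and the
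socle is $\sN$ exactly when $l_1\neq0$. So, up to symmetry, $M$ is the open substack
where $l_1$ is surjective. Taking the kernel of $l_1$ identifies it with
$\mathrm V(q|_K)\subset\PP K$, with $\sN=\sO_M(1)$. This is an effective Cartier
divisor by the hypothesis on weakly associated points, as in
\cite[Lemma 4.19]{CO}.

The bundle $\sO_M\oplus\sO_M(1)$ is a compact generator. It remains to compute its
endomorphisms. Write $q|_K=q_0X^2+q_1XY+q_2Y^2$ in a basis $e_1,e_2$. Then
$l_1(e_1)=Y$, $l_1(e_2)=-X$, and
\[
l_2(e_1)=\frac{q_0}{Y}=-\frac{q_1X+q_2Y}{X^2},\qquad
l_2(e_2)=\frac{q_0X+q_1Y}{Y^2}=-\frac{q_2}{X}.
\]
Use the sequences $0\to\sO(j-2)\to\sO(j)\to\sO_M(j)\to0$ for $|j|\leq1$. There is
no higher cohomology, and the $l_1(e_i)$ are a basis of $\mathrm H^0(\sO_M(1))$.
The \v Cech boundary sends $l_2(e_1)$ and $l_2(e_2)$ to the basis $1/X^2Y$,
$1/XY^2$ of $\mathrm H^1(\sO(-3))$. It sends $l_1(e_1)l_2(e_2)$ and
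$l_2(e_1)l_1(e_2)$ to the generators $\pm1/XY$ of $\mathrm H^1(\sO(-2))$. Hence
$B\to R\Gamma(M,\mathcal End(\sO\oplus\sN))$ is an isomorphism.
\end{proof}

Next, suppose that $S=\Spec A$ with $2\in A^\times$, that $\sL$ is trivial, and
that $\sE$ has an orthogonal basis $e_1,\ldots,e_N$. Put $a_i=q(e_i)$, and shrink
$S$ so that one of the $a_i$ is a unit. Set
\[
R=A[x_1,\ldots,x_N]/(x_i^2-a_i)\quad\text{and}\quad\sR=[\Spec R/\mu_2^N].
\]
Let $\sV$ have an orthonormal basis $f_i$, with $f_i$ of the same weight as $x_i$.
Then $\phi(e_i)=x_if_i$ is an envelope over $\sR$.

\begin{Lemma}\label{lemma-diagonal}
The stack $\sR\times_\fV\tilde\fV$ satisfies the hypotheses of
\ref{lemma-criterion}. The morphism $\sR\to\fV$ is an isomorphism over
$S\setminus S_2$.
\end{Lemma}

\begin{proof}
An $\sA$-module is a $(\ZZ/2)^N$-graded module over the $R$-algebra $\Cl_0(\sV)$,
and $R\Gamma$ takes the part of degree zero. For $\Cl_0(\sV)$ itself, this part has
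the $A$-basis $x_If_I=\phi(e_I)$ with $|I|$ even, so it is $\sC_0$. The $f_I$ with
$|I|$ even and one of the $x_i$ are units, so there is a unit in every degree.
Hence $R\Gamma$ is conservative.

Near a point of $S\setminus S_2$, all of the $a_i$ except possibly $a_1$, say, are
units. Both stacks then classify a line bundle with a trivialization of its square
and a section whose square is $a_1$.
\end{proof}

\begin{Proposition}\label{prop-frame}
Assume that $2$ is invertible, $\rho$ is generically smooth, and $D$ is a frame.
Then the stacks $\sR$ and envelopes $\sV$ attached to the local diagonalizations
defining $D$ glue over $S$.
\end{Proposition}

\begin{proof}
A diagonalization writes $D=\coprod D_i$, where $D_i$ maps isomorphically to the
effective Cartier divisor $\mathrm V(a_i)$. The stack $\sR$ is the product over
$S$ of the square root stacks of these divisors. Two such decompositions of $D$
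have a common refinement into open and closed pieces, and the root stack of a
disjoint union of divisors is the product of their root stacks. So $\sR$ depends
only on $D$, up to canonical isomorphism. The $2$-isomorphisms needed for gluing
are unique, since $\sR$ is separated and flat over $S$, and is isomorphic to $S$
over the schematically dense open $S\setminus S_1$.

The embedding $D_i\subset\PP\sE$ is a line subbundle of $\sE/a_i\sE$, whose
preimage in $\sE$ is $\sE_i=Ae_i+a_i\sE$. The $x_i$ are nonzerodivisors, and
$\phi$ identifies $\sV$ with the submodule of
$\sE_\sR[x_1^{-1},\ldots,x_N^{-1}]$ generated by $\sE$ and the $x_i^{-1}\sE_i$.
This submodule and its quadratic form depend only on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-existence}]
Let $U$ be the given neighbourhood of $Z'$ with $Z$ removed. Over $U$, take
$\sR\times_\fV\tilde\fV$ with $\sR$ as in \ref{prop-frame}. Over $S\setminus Z'$,
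take the space $M$ of \ref{prop-co} if $N$ is even, and take $\fV$ if $N$ is odd.
In the latter case $S\setminus Z'=S\setminus S_2$, so $\fV$ is locally of the form
$\sR$ by \ref{lemma-diagonal}. The overlap is disjoint from $S_2$, and over it both
stacks map isomorphically to $\tilde\fV$. They therefore glue to a stack $\sX$
over $\tilde\fV$. The local descriptions show that $\sX$ has the stated
properties, and \ref{lemma-criterion} and \ref{lemma-clifford} give the
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Let $S'\to S$ be the $\mu_2$-gerbe of square roots of $\sL$. On $S'$, the bundle
$\sE'=\sE\otimes\sL^{-1/2}$ carries an $\sO$-valued quadratic form $q$. The form
\[
\tilde q(v,\xi)=q(v)+\xi(v)\quad\text{on}\quad\sE'\oplus\sE'^\vee
\]
is regular of even rank, so its full Clifford algebra $\sA$ is Azumaya. Let $G$ be
the Frobenius kernel of the vector group $\sE'$. Its points are the $g\in\sE'$
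with $\xi(g)^2=0$ for all $\xi$. Let $g$ act on $\sA$ by
\[
v\mapsto v\quad\text{and}\quad\xi\mapsto\xi+\xi(g).
\]
This respects the Clifford relations, because
$(v+\xi+\xi(g))^2=(v+\xi)^2+\xi(g)^2$ in characteristic $2$. So $\sA$ descends to
an Azumaya algebra on $\sX=B_{S'}G$. Write $\gamma\colon\sX\to S'$ for the
projection and $p\colon S'\to\sX$ for the tautological section, which is finite
and faithfully flat.

The subalgebra of $\sA$ generated by $\sE'^\vee$ is
$\Sym(\sE'^\vee)/(\xi^2)=\sO_G$, with the translation action. In other words, it
is $p_*\sO_{S'}$. Hence every $F\in\Dqc(\sX,\sA)$ is $p_*F'$ for some $F'$, and
then $R\gamma_*F=F'$. So $R\gamma_*$ is conservative and commutes with sums on
$\sA$-modules. Multiplication is a $G$-equivariant isomorphism
$\sO_G\otimes\Cl(\sE')\to\sA$, so $R\gamma_*\sA=\Cl(\sE')$.

Locally on $S$, a $\Cl(\sE')$-module on $S'$ is a $\ZZ/2$-graded $\sC$-module, and
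pushforward to $S$ takes its even part. This is conservative, since $\sC$ locally
contains an odd unit, and it takes $\Cl(\sE')$ to $\sC_0$. Now apply
\ref{lemma-criterion} and \ref{lemma-clifford}.
\end{proof}

\section{Modules over exterior algebras}\label{sec-exterior}
This section concerns the closed fibre of an algebra of type II. Let $k$ be a
field of characteristic different from $2$, and let $K$ be a vector space of
dimension $c\geq1$. Put $\Lambda=\bigwedge K$,
$B=\Lambda\rtimes\langle\epsilon\rangle$, and $P=\Sym K^\vee$, and write
$P^{\mathrm{ev}}\subset P$ for the subring of even degree.

\para{Rank varieties}\label{rank-varieties}
A $B$-module is a $\ZZ/2$-graded $\Lambda$-module. Such modules have tensor
products and duals, with $K$ acting by odd derivations. The simple ones are $k$
and its parity shift $\Pi k$. The ring $P^{\mathrm{ev}}=\Ext^*_B(k,k)$ acts
centrally on the bounded derived category $\Db(B)$ of finite-dimensional modules.
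Call two objects \emph{stably isomorphic} if they are isomorphic modulo perfect
complexes. As $B$ is self-injective, every object is stably isomorphic to a
module.

For a module $M$ and a nonzero $v\in K\otimes\bar k$, let $h(M,v)$ be the dimension
of the homology $\ker v/\operatorname{im}v$ of $M\otimes\bar k$. This is unchanged
by taking syzygies and adding projectives, so it is defined for all $F\in\Db(B)$.
Following \cite{AAH}, put
\[
\Var(F)=\{v\in\PP K: h(F,v)\neq0\},
\]
a closed subset. Write $h(F)$ for the generic value of $h(F,v)$. The following
facts are standard.

\begin{Lemma}\label{lemma-varieties}
Let $F,F'\in\Db(B)$.
\begin{enumerate}
\item $\Ext^*_B(F,F')$ is a finite $P^{\mathrm{ev}}$-module of rank $h(F)h(F')$.
\item It vanishes in large degrees if and only if
$\Var(F)\cap\Var(F')=\varnothing$. In particular, $F$ is perfect if and only if
$\Var(F)=\varnothing$.
\item For $\zeta\in P^2$, the cone of $\zeta\colon F\to F[2]$ has variety
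contained in $\Var(F)\cap\mathrm V(\zeta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $F$ and $F'$ are modules. The Koszul resolution of $k$
identifies $\Ext^*_\Lambda(F,F')$ with the homology of $P\otimes F^\vee\otimes F'$,
the differential being the action of the universal vector. By the K\"unneth
formula, the fibre of this differential module at $v$ has homology of dimension
$h(F,v)h(F',v)$. Since $P$ is regular, the homology vanishes near $v$ exactly when
that of the fibre does. Now $\Ext_B^*$ is the even part of $\Ext_\Lambda^*$. Linear
forms act by odd operators, so the even and odd parts become isomorphic after
inverting a linear form. This gives (i) and (ii); for the last claim, take
$F'=k\oplus\Pi k$. For (iii), if $\zeta(v)\neq0$, then $\zeta$ restricts to a
nonzero multiple of the periodicity class of $k[v]/(v^2)$, and so induces an
isomorphism on $v$-homology.
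\end{proof}

The next statement is an analogue of Dade's classification \cite{Dad} of
endotrivial modules.

\begin{Lemma}\label{lemma-endotrivial}
Let $c\geq2$ and $F\in\Db(B)$. If $P^{\mathrm{ev}}\to\Ext^*_B(F,F)$ is bijective in
large degrees, then $F$ is stably isomorphic to a shift of $k$ or $\Pi k$.
\end{Lemma}

\begin{proof}
Assume that $F$ is a module. By \ref{lemma-varieties}(ii), the cokernel of
$k\to F^\vee\otimes F$ has empty variety. So $h(F,v)=1$ for all $v$. The universal
vector defines a complex on $\PP K$ with terms $F\otimes\sO(j)$, $j\in\ZZ$, and its
cohomology sheaves are therefore line bundles $\sO(j+m)$. Passing to a syzygy or
cosyzygy changes $m$ by $\mp1$, so assume that $m=0$. The cocycles $\mathcal Z^j$
and coboundaries $\mathcal B^j$ fit into sequences
\[
0\to\mathcal Z^{-p}\to F\otimes\sO(-p)\to\mathcal B^{1-p}\to0,\qquad
0\to\mathcal B^{-p}\to\mathcal Z^{-p}\to\sO(-p)\to0 .
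\]
For $p\geq1$, both $\mathrm H^p(\sO(-p))$ and $\mathrm H^{p+1}(\sO(-p))$ vanish. So
$\mathrm H^p(\mathcal B^{1-p})$ is a subquotient of
$\mathrm H^{p+1}(\mathcal B^{-p})$, and descending induction gives
$\mathrm H^1(\mathcal B^0)=0$. The generator of $\mathcal Z^0/\mathcal B^0=\sO$ thus
lifts to a homogeneous element of $\mathrm H^0(\mathcal Z^0)$, which is the socle of
$F$. This is a map from $k$ or $\Pi k$ to $F$ inducing an isomorphism on
$v$-homology for all $v$. Its cokernel is perfect by \ref{lemma-varieties}(ii).
\end{proof}

\section{Fibres of positive dimension}\label{sec-curves}
In this section and the next, we are in the setting of
Theorem~\ref{thm-converse}. By \ref{lemma-clifford}, there is an $S$-linear
equivalence
\[
\Phi\colon\Dqc(\sX,\sA)\to\Dqc(S,\sC_0),
\]
and we also write $\Phi$ for its base changes. The set $Z$ is closed, since $\sX$
is proper. Here we prove the remaining assertions about $Z$.

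\begin{Proposition}\label{prop-fibre}
Let $s\colon\Spec k\to Z$ be a point with $k$ algebraically closed. Then $N$ is
even, $Q_s$ has corank $2$, and the coarse space $Y$ of $\sX_s$ is an irreducible
curve.
\end{Proposition}

\begin{proof}
Let $\sY$ be the derived fibre of $\sX$ over $s$, and take $c$, $K$, and $B$ as in
\ref{local-structure} over $k$. Then $\Phi\colon\Dqc(\sY,\sA)\to\mathrm D(B)$ is an
equivalence. It is given by $R\Hom(T,-)$ for the perfect complex $T=\Phi^{-1}(B)$,
and it matches perfect complexes on the two sides. For a $k$-point $y$, put
\[
F_y=\Phi(y_*y^*\sA)=R\Hom_{y^*\sA}(Ly^*T,y^*\sA)\in\Db(B).
\]
These objects are nonzero and have no negative self-extensions. Those attached to
distinct points of $Y$ are orthogonal in all degrees. There are infinitely many of
them, so $c\geq1$. Then $B$ is indecomposable, so $Y$ is connected.

We will also use the following objects. Over an affine open of $Y$, quasi-coherent
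sheaves on $\sX_s$ have no higher cohomology, so functions lift to $\sY$. For a
point $y$ in such an open, take the Koszul complex on lifts of functions cutting
out $y$, tensor it with $\sA$, and extend by zero. This is a nonzero perfect
complex $\mathcal K_y$ supported at $y$.

\step1 \emph{The algebra $B$ is of type II and $c$ is even.}
Two nonzero objects of $\Db(\Lambda)$ are never orthogonal: up to shift, map the
top cohomology of the first onto $k$, and $k$ into the bottom cohomology of the
second. This excludes type I. Suppose that $c$ is odd, so that the Serre functor
of $B$ is $\Pi$. Let $G=\Phi(\mathcal K_y)$ and $y'\neq y$. Then $G$ and $F_{y'}$
are orthogonal in both directions, and Serre duality gives
\[
\Ext^*_\Lambda(F_{y'},G)=\Ext^*_B(F_{y'},G\oplus\Pi G)=0,
\]
a contradiction. So $c$ and $N$ are even, and the Serre functor is trivial.

\step2 \emph{The sets $\Var(F_y)$ partition $\PP K$.}
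They are disjoint by \ref{lemma-varieties}(ii). Suppose that $v$ lies in none of
them. The module $L=\Lambda/\Lambda v$ has variety $\{v\}$, so
$\Ext^j_B(L,F_y)=0$ for $j\gg0$. As $L$ has a $2$-periodic projective resolution,
these groups are periodic above a bound depending only on the amplitude of $T$, and
so they vanish above that bound. They compute the duals of the derived fibres of
the pseudo-coherent complex $\Phi^{-1}(L)=T\otimes^L_BL$. Hence that complex is
perfect. But $L$ is not perfect.

\step3 \emph{There is a morphism $\psi\colon\PP^{c-1}\to Y$ whose fibre over $y$ is
homeomorphic to $\Var(F_y)$, and $\psi$ is finite or constant.}
On an affine \'etale chart of $\sX_s$, the $F_y$ are the fibres of a perfect complex
with an action of $B$. A high syzygy over $B\otimes\sO$ is a vector bundle with an
action of $B$, whose fibres are syzygies of the $F_y$. By semicontinuity of rank,
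\[
\Sigma=\{(y,v):v\in\Var(F_y)\}\subseteq Y\times\PP K
\]
is closed; give it the reduced structure. The projection $\Sigma\to\PP K$ is proper,
and is bijective by Step 2. So it is an isomorphism in characteristic $0$, and a
power of Frobenius factors through it otherwise. This gives $\psi$. If $\psi$
contracts a curve, then by the rigidity lemma it contracts all translates of that
curve under $\mathrm{PGL}_c$, and so it is constant.

\step4 \emph{For every $y$, we have $\dim_yY\leq r$, where $r=\dim\Var(F_y)+1$.}
Here $r=0$ if the variety is empty. Choose $\zeta_1,\ldots,\zeta_r\in P^2$ with no
common zero on $\Var(F_y)$. Starting from $F_y$, take the fibres of
$\zeta_1,\ldots,\zeta_r$ in turn. The result $F'$ is perfect by
\ref{lemma-varieties}. It is an iterated extension of one copy of $F_y$ and of
copies of $F_y[j]$ with $1\leq j\leq r$. So $\Phi^{-1}(F')$ is a nonzero perfect
complex supported at $y$. As $F_y$ has no negative self-extensions, the group
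\[
\Hom(F',F_y[j])\cong\Hom(F_y[j],F')^\vee
\]
vanishes unless $0\leq j\leq r$. Therefore $\Phi^{-1}(F')$ pulls back, over the
local ring at $y$ of a chart of $\sX_s$, to a complex of finite free modules of
length at most $r$, with nonzero homology of finite length. By the New
Intersection Theorem \cite[Corollary 9.4.3]{BH}, the length of such a complex is at
least the dimension of the ring.

\smallskip
Since $Y$ is connected of positive dimension, Step 4 shows that every $\Var(F_y)$
is nonempty. So $\psi$ is surjective, hence not constant, hence finite. Then $r=1$
for all $y$, so $Y$ is irreducible and $c-1=\dim Y=1$.
\end{proof}

\begin{Proposition}\label{prop-Z}
The cover $\tilde S_2\to S_2$ splits over $Z$. The set $Z$ is open in $S_2$ and
contains no associated point of $S$.
\end{Proposition}

\begin{proof}
Let $s$ be a geometric point of $Z$. By \ref{prop-fibre}, we may pass to an affine
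\'etale neighbourhood as in \ref{corank-two}. Write $B=P_0\oplus P_1$ using the
diagonal idempotents, and put
\[
T_i=\Phi^{-1}(P_i)\quad\text{and}\quad\sN=\det R\mathcal Hom_\sA(T_0,T_1).
\]
At every geometric point $t$ of $S_2$, the classes of $P_0$ and $P_1$ are a basis of
$K_0(\mathrm{Perf}\,B_t)$.

Let $C\to\sX_s$ be a smooth proper curve which is finite over $Y$. Rank and degree
on $C$ define a homomorphism $K_0(\mathrm{Perf}\,B_s)\to\ZZ^2$. The object $\sA$ has
positive rank. For general $y$, the object $\mathcal K_y$ formed with a single
function has rank zero and positive degree. So the homomorphism has image of rank
two. If $T_i$ has rank $r_i$ and degree $d_i$ on $C$, this says that
$r_0d_1-r_1d_0\neq0$. This number is a positive multiple of $\deg\sN|_C$, and
exchanging the indices changes its sign.

Hence there is a unique ordering of the two simple $\sC_{0,s}$-modules for which
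$\sN$ has positive degree on the fibre. Fix this ordering. A power of $\sN$ descends
to the coarse space of $\sX$. It is ample on the fibre over $s$, and so on all nearby
fibres. The same ordering is therefore selected at all nearby points of $Z$. As the
rule is intrinsic, it defines a section of $\tilde S_2$ over $Z$.

Now work over the strict local ring $A$ of $S$ at $s$, and replace $\sN$ by a power
which descends. Tensoring with $\sN$ acts on $K_0(\mathrm{Perf}\,B)=\ZZ^2$,
compatibly with restriction to fibres. The action at $s$ is nontrivial, as it
changes the degree of $\sA$. So it is nontrivial at every generization $t\in S_2$
of $s$. If $t\notin Z$, then the coarse space is finite near $t$, and $\sN$ is trivial
over the local ring at $t$, a contradiction. Thus $Z$ is closed and stable under
generization in $S_2$, and so it is open in $S_2$.

Finally, suppose that $A$ has depth zero. The complex
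$R\Gamma(\sX_A,\sA\otimes\sN^m)$ is perfect and has no negative cohomology. The first
differential of a minimal complex over $A$ is never injective, so its minimal model
lies in degrees $\geq0$. The Serre functor is trivial, so the dual complex is
$R\Gamma(\sX_A,\sA\otimes\sN^{-m})$, and this lies in degrees $\leq0$. The fibres
have dimension at most one, so $\mathrm H^1$ is right exact. Thus
$\mathrm H^1(\sX_s,\sA\otimes\sN^{-m})=0$ for all $m$, which contradicts
Riemann--Roch on $Y$ for $m\gg0$.
\end{proof}

\section{Recovering the frame}\label{sec-frame}
The goal of this section is to construct a frame over $S\setminus Z$. We first work
over the strict local ring $(A,\fm,k)$ at a point of $S\setminus Z$ of corank
$c\geq2$. Let $K$ and $B$ be as in \ref{local-structure}, and put
$P=\Sym K_k^\vee$.

\para{Crossed products}\label{crossed-products}
The coarse space of $\sX_A$ is finite over $A$. It is connected because $B$ is
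indecomposable. So $\sX_A=[\Spec R/G']$, where $R$ is a finite local $A$-algebra and
$G'$ is a finite group of order invertible in $A$: see \cite[Lemma 2.2.3]{AV}. The
pullback of $\sA$ to $R$ is a matrix algebra. Its equivariant structure gives a class
in $\mathrm H^2(G',R^\times)$, represented by a cocycle $\alpha'$ with values in the
roots of unity of $A$. Thus $\sA$-modules are modules over the crossed product
$R\rtimes_{\alpha'}G'$.

We may make the action faithful. Let $G_0\subseteq G'$ be its kernel. The twisted
group algebra of $G_0$ over $A$ is a product of matrix algebras. The group $G'$
permutes the factors transitively, since the crossed product is indecomposable. Let
$e$ be the idempotent of one factor, $G_e$ its stabilizer, and $G=G_e/G_0$. The
idempotent $e$ is full, and $G_e$ acts on its factor by inner automorphisms. So
$e(R\rtimes_{\alpha'}G')e$ is a matrix algebra over
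\[
\Gamma=R\rtimes_\alpha G
\]
for a cocycle $\alpha$ with values in $A^\times$, and $G$ acts faithfully on $R$. We
regard $\Phi$ as an $A$-linear equivalence $\mathrm D(\Gamma)\to\mathrm D(B)$.

For an ideal $J\subset R$, the pushforward of $\sA\otimes R/J$ along
$\Spec R\to\sX_A$ corresponds to a direct sum of modules $\Gamma\otimes_RR/gJ$ with
$g\in G'$, among which $g=1$ occurs.

\medskip
The functor $\Phi$ need not take modules to modules. The next statement corrects it
modulo perfect complexes.

\begin{Proposition}\label{prop-morita}
The algebra $R$ is free of rank $2^c$ over $A$ and has residue field $k$, and $R_k$
is a complete intersection of embedding dimension $c$. There is a
$B$--$\Gamma$-bimodule $M$ which induces a Morita equivalence and is isomorphic to a
shift of the kernel of $\Phi$ modulo perfect complexes of bimodules.
\end{Proposition}

\begin{proof}
\step1 \emph{Freeness.}
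The algebra $\Gamma$ is the derived endomorphism algebra of a perfect complex over
$B$, so $R$ has finite projective dimension $d$ over $A$. On underlying $R$-complexes,
the relative Serre functor of $\Gamma$ is the tensor product with
$\omega=R\Hom_A(R,A)$. Its square is the identity by \ref{local-structure}. But
$\omega\otimes^L_R\omega$ has nonzero cohomology in degree $2d$. So $d=0$.

It now suffices to treat the case where $R$ has residue field $k$. Indeed, that
case, applied with $\bar k$ in place of $A$, shows that $R$ has rank $2^c$; the
argument below does not use faithfulness. The residue field of $R$ is then purely
inseparable over $k$ of degree dividing $2^c$, so it equals $k$.

\step2 \emph{Growth of extensions.}
The simple $\Gamma_k$-modules $V_i$ are the simple modules over the twisted group
algebra $k^\alpha G$. Comparing Grothendieck groups, there is one in type I and there
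are two in type II. Put $d_i=\dim V_i$ and $U=\Ext^*_{R_k}(k,k)$. Since
$k^\alpha G=\Gamma_k\otimes_{R_k}k$,
\begin{equation}\label{eq-growth}
\sum\nolimits_id_i\dim\Ext^n_{\Gamma_k}(V_i,V_j)=d_j\dim U^n .
\end{equation}
The left side can be computed over $B_k$, so it grows polynomially in $n$. By a
theorem of Gulliksen \cite[Theorem 8.1.2]{Avr}, a local ring whose residue field has
polynomially bounded Betti numbers is a complete intersection. So $R_k$ is an
Artinian complete intersection, say of embedding dimension $c'$. The algebra $U$ then
has Hilbert series $(1-t)^{-c'}$ and is a finite free module over a central polynomial
ring in $c'$ variables: see \cite[\S10.2]{Avr}.

In type I, the ring $B$ is local. A minimal complex of free $B$-modules of length
$n>0$ has a nonzero self-map of degree $n$. So $\Phi(\Gamma)$ is a shifted free module,
and a shift of $\Phi$ is a Morita equivalence. Then \eqref{eq-growth} gives $c'=c$.

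\step3 \emph{In type II, a shift of $\Phi$ takes the $V_i$ to objects stably
isomorphic to simple modules.}
Put $h_i=h(\Phi V_i)$. These are not both zero, since the $\Phi V_i$ generate
$\Db(B_k)$. The Hilbert series of $P^{\mathrm{ev}}$ is asymptotic to
$\frac12(1-t)^{-c}$ as $t\to1$. So \eqref{eq-growth} and \ref{lemma-varieties}(i) give
$c'=c$ and
\[
\tfrac12h_j(d_0h_0+d_1h_1)=d_j\qquad\text{for }j=0,1.
\]
Multiplying by $h_j$ and summing gives $h_0^2+h_1^2=2$. Hence $h_0=h_1=1$ and
$d_0=d_1$.

The Ext algebra of the module $k^\alpha G$ is $E=U\rtimes_\alpha G$. It is free over a
polynomial ring in $c$ variables, so the Hilbert series of every nonzero graded ideal
has a pole of order $c$. The $P^{\mathrm{ev}}$-torsion of $E$ is a graded ideal with a
smaller pole, so it vanishes. Thus $\Ext^*(V_i,V_i)$ is a finite torsion-free algebra
of rank one over the normal domain $P^{\mathrm{ev}}$, and so it equals
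$P^{\mathrm{ev}}$. By \ref{lemma-endotrivial}, each $\Phi V_i$ is stably a shift of a
simple module.

Shift $\Phi$ so that the two shifts are $0$ and $m$. For large $n$, the group
$\Ext^n(V_0,V_1)$ is then zero or $P^{n+m}$. By \eqref{eq-growth}, it has the dimension
of $P^n$ for odd $n$. As $c\geq2$, this forces $m=0$.

\step4 \emph{The bimodule in type II.}
Since $R_k$ is Gorenstein, the finite $B$--$\Gamma$-bimodules which are free over $A$
form a Frobenius category. The kernel of $\Phi$ is perfect on each side. Taking a high
syzygy and then cosyzygies produces a bimodule $M$, projective on each side, which is
isomorphic to the kernel modulo perfect complexes of bimodules. Remove its projective
summands. Then $M_k$ has none either: the inclusion of one would lift to an $A$-split
injection of a projective bimodule into $M$, and this splits.

By \cite[Corollary 5.5]{Ric} and its proof, $M_k$ induces a stable equivalence of
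Morita type. Now apply \cite[Theorem 2.1]{Lin}. It concerns indecomposable nonsimple
self-injective algebras with separable semisimple quotients, and a bimodule without
projective summands inducing a stable equivalence of Morita type. It states that such a
bimodule takes simple modules to indecomposable nonprojective modules, and that it
induces a Morita equivalence if these are all simple. By Step 3 they are simple. So
$M_k$ induces a Morita equivalence, and so does $M$ by Nakayama's lemma.

\smallskip
Finally, in both types the $d_i$ are equal, so the indecomposable projective module
$R_k\otimes V_i$ has length $\dim R_k$. The indecomposable projective $B_k$-modules have
length $2^c$. Hence $\dim R_k=2^c$.
\end{proof}

We now show that $\Gamma$ has the same form as the local model of
\ref{lemma-diagonal}. In what follows, every mention of $\epsilon$ is to be omitted in
type I.

\begin{Proposition}\label{prop-generators}
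There are $G$-eigenvectors $x_1,\ldots,x_c\in R$ and elements $a_i\in\fm$ such that
$R=A[x_1,\ldots,x_c]/(x_i^2-a_i)$. There are $y_1,\ldots,y_c\in B$ with $y_i^2=a_i$ and
$y_iM=Mx_i$, such that $y_1,\ldots,y_c,\epsilon$ pairwise anticommute and generate $B$.
\end{Proposition}

\begin{proof}
Let $\fn$ be the maximal ideal of $R_k$ and $T=\fn/\fn^2$. The group $G$ acts faithfully
on $T$, because its order is invertible. A complete intersection of embedding dimension
$c$ has length $2^c$ only if the quadratic parts of its equations have no common zero:
see \cite[Corollary 12.4]{Ful}. These quadratic parts span a $G$-stable subspace
$W\subset\Sym^2T$ of dimension $c$. By \cite[\S10.2]{Avr}, $U$ is the Clifford algebra
over the central subring $\Sym W^\vee$ generated by $U^1=T^\vee$, in which
$\xi^2\in W^\vee$ is evaluation at $\xi$. In particular, $\xi\xi'\neq0$ for all nonzero
$\xi,\xi'\in T^\vee$. By \ref{prop-morita}, the graded algebra $E=U\rtimes_\alpha G$ is a
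matrix algebra over $P$ in type I, and over $P\rtimes\ZZ/2$ in type II.

\step1 \emph{The group $G$ acts trivially on $W$.}
Let $C$ be the centralizer of $E^0=k^\alpha G$ in $W^\vee\otimes E^0\subseteq E^2$.
Nonzero elements of $W^\vee$ are central nonzerodivisors of $U$. So if $\sum w_gg\in C$
commutes with $U^n$, then $w_g=0$ unless $g$ acts trivially on $U^n$.

In type I, $E^0$ is a matrix algebra, so $\dim C=c$. Its centralizer in $E$ is central.
Taking $n=1$ gives $C\subseteq W^\vee$, so $C=W^\vee$.

In type II, the centre of $E^0$ is spanned by $1$ and an involution which anticommutes
with $E^1$. This involution must be a multiple of an element $g_0\in G$ acting as $-1$ on
$T$. It commutes with $W^\vee$, so $\dim C=2c$. The centralizer of $E^0$ in $E^2$ commutes
with $E^2$, so we may take $n=2$. If $g$ acts trivially on $U^2$, then the product of any
two of its eigenvalues on $T^\vee$, equal or not, is $1$. So $g\in\{1,g_0\}$, and
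$C=W^\vee\oplus W^\vee g_0$. In both types, $W^\vee$ commutes with $G$.

\step2 \emph{Anticommuting operators.}
An irreducible subrepresentation of $T^\vee$ carries at most one invariant quadric up to
scalars. Since $W$ has no base points, such a subrepresentation is a line, with a
character of order at most $2$. Choose an eigenbasis $x_i$ of $T$, with characters
$\chi_i$ and dual basis $\xi_i$. If $c=2$, arrange that $W=\langle x_1^2,x_2^2\rangle$. This
is automatic if $\chi_1\neq\chi_2$. Otherwise it is possible because a pencil of binary
quadrics without base points is spanned by two squares.

Lift the $V_i$ to $A^\alpha G$-modules which are free over $A$, and let $V$ be their sum.
In type II, let $\epsilon$ act as $(-1)^i$ on $V_i$. Then $\End_G(V)=A[\epsilon]$.
Tensoring with $\chi_i$ preserves $V$ in type I. In type II it exchanges $V_0$ and $V_1$,
as $\chi_i(g_0)=-1$. So there are $\gamma_i\in\End(V)$ of weight $\chi_i$, anticommuting
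with $\epsilon$, which we scale so that $\gamma_i^2=1$.

In type II and for $j\geq2$, the operator $(\gamma_1\gamma_j)^2$ acts on $V_0$ and $V_1$ by
mutually inverse scalars. Multiplying $\gamma_j$ by a suitable
$\mathrm{diag}(t,t^{-1})$, arrange that $\gamma_1\gamma_j=-\gamma_j\gamma_1$. In both types,
$\gamma_i\gamma_j$ and $\gamma_j\gamma_i$ now agree up to a sign on each summand of $V$.
This follows from Schur's lemma, applied to the commutator of $\gamma_i$ and $\gamma_j$ in
type I, and of $\gamma_1\gamma_i$ and $\gamma_1\gamma_j$ in type II, as these operators have
scalar squares.

We claim that the $\gamma_i$ pairwise anticommute, and that so do the $\xi_i$. This may be
checked over $k$. The elements $\eta_i=\xi_i\otimes\gamma_i$ have degree one in
\[
(U\otimes\End V_k)^G=\Ext^*_{\Gamma_k}(V_k,V_k),
\]
which is $P$ or $P\rtimes\ZZ/2$. In either algebra, elements of degree one satisfy
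$\eta_i\eta_j\eta_l=\eta_l\eta_j\eta_i$. Take $i,j,l$ distinct. Reducing modulo $W^\vee$
gives $\gamma_i\gamma_j\gamma_l=-\gamma_l\gamma_j\gamma_i$. Writing $\{\,,\}$ for the
anticommutator, it follows that
\[
0=\xi_i\xi_j\xi_l+\xi_l\xi_j\xi_i
=\{\xi_i,\xi_j\}\xi_l-\{\xi_i,\xi_l\}\xi_j+\{\xi_j,\xi_l\}\xi_i
\in W^\vee\otimes T^\vee .
\]
So the $\xi_i$ anticommute, which means that $W=\langle x_1^2,\ldots,x_c^2\rangle$. For $c=2$
this was arranged above. In type I, the $\eta_i$ commute, so the $\gamma_i$ anticommute. In
type II, this follows from the normalization and the relation
$\gamma_i\gamma_1\gamma_l=-\gamma_l\gamma_1\gamma_i$.

\step3 \emph{The equations of $R$.}
Lift the $x_i$ to eigenvectors in the maximal ideal of $R$. The squarefree monomials $x_I$
form an $A$-basis. In $R_k$, we have $x_i^2\in\fn^3$ and $\fn^{c+1}=0$. If $x_I$ is
invariant, then $\gamma_I\in A[\epsilon]$, so $\gamma_j\gamma_I\gamma_j$ does not depend on
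$j$. Since the $\gamma_j$ anticommute, $I$ is empty or is all of $\{1,\ldots,c\}$. Thus $R^G$
is $A$ or $A\oplus Ax_1\cdots x_c$.

In the first case, $x_i^2\in A$. In the second, $\hat x_i=\prod_{j\neq i}x_j$ has weight
$\chi_i$, and its square vanishes in $R_k$ as $3(c-1)>c$. The coefficient of
$x_1\cdots x_c$ in $(x_i+t\hat x_i)^2$ is therefore $\lambda+2t+\lambda't^2$, with
$\lambda'\in\fm$, and with $\lambda\in\fm$ if $c=2$. By Hensel's lemma it has a root
$t\equiv-\lambda/2$. Replacing $x_i$ by $x_i+t\hat x_i$ does not change its class in $T$, and
makes $a_i=x_i^2$ an element of $\fm$. This gives the presentation of $R$.

The Morita equivalence takes $R\otimes V$ to $B$. So it identifies $(R\otimes\End V)^G$ with
$B^{\mathrm{op}}$, and we may number the $V_i$ so that the two elements $\epsilon$ agree. The
elements $y_i=x_i\otimes\gamma_i$ have the required properties. They generate together with
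$\epsilon$ because the weight space of $\End V$ containing $\gamma_I$ is
$\gamma_IA[\epsilon]$.
\end{proof}

The $y_i$ need not be vectors of $K$. To linearize them, let $b$ be the bilinear form with
$b(v,v)=q(v)$, and use Chevalley's identification $\sC=\bigwedge\sE$, under which
$vz=v\wedge z+\iota_vz$, where $\iota_v$ is contraction with $b(v,-)$. Let
$\tau\colon\sC\to A$ and $\pr\colon\sC\to\sE$ be the projections to degrees $0$ and $1$. The
pairing $\tau(zz')$ is symmetric, and is the orthogonal sum of the forms
$\pm\bigwedge^mb$. Let $\mathcal I_i\subset\sC$ be the two-sided ideal generated by
$y_i\in B\subseteq\sC_0$.

\begin{Lemma}\label{lemma-linearize}
There is an orthogonal basis $e_1,\ldots,e_c$ of $K$ such that $q(e_i)\in a_iA^\times$ and
$\pr(\mathcal I_i)=Ae_i+a_i\sE$. Moreover, $\mathcal I_i\cap\sC_0=\sC_0y_i$.
\end{Lemma}

\begin{proof}
Assume in the first two steps that $A$ is complete.

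\step1 \emph{After conjugating by a unit of $B$, the $y_i$ are odd elements of $\Cl(K)$.}
For exterior algebras over a field, compare \cite{Djo}. Filter $B$ by giving $\epsilon$,
$K$, and $\fm$ the degrees $0$, $1$, and $3$. The filtration $F^\bullet$ is complete, and
$\gr B=\gr A\otimes_kB_k$. The $y_i$ lie in $F^1$.

First arrange that their classes in $F^1/F^2$ are a basis $v_i$ of $K_k$. In type I this is
automatic. In type II the classes are $v_ip_0+v_i'p_1$, where $p_0,p_1=(1\pm\epsilon)/2$ and
$(v_i)$, $(v_i')$ are bases. The relations give $v_i'\wedge v_j+v_j'\wedge v_i=0$ for all
$i,j$. So $v_i'=tv_i$ for a scalar $t$ independent of $i$, and we conjugate by a lift of
$p_0+\sqrt t\,p_1$.

Let $z_i$ be the even part of $y_i$ in the Clifford algebra $B$, in which $\epsilon$ is odd.
It lies in $\Cl_0(K)$ in type I and in $\Cl_1(K)\epsilon$ in type II. Suppose that all $z_i$
lie in $F^n$, where $n\geq2$. Their classes $\bar z_i\in\gr^nB$ commute with $K_k$. So the
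odd parts of the relations $\{y_i,y_j\}\in A$ give
\[
v_i\bar z_j+v_j\bar z_i=0\quad\text{for all }i,j.
\]
The Koszul complex $\Lambda\to P^1\otimes\Lambda\to P^2\otimes\Lambda$ of
$\Lambda=\bigwedge K_k$ is exact in the middle. Hence $\bar z_i=v_i\bar w$ for some
$w\in F^{n-1}$, which may be taken in $\Cl_1(K)$ in type I and in $\Cl_0(K)\epsilon$ in type
II. The class $\bar w$ anticommutes with $K_k$. Conjugation by $1+w/2$ therefore fixes
$\epsilon$ and changes $y_i$ by $-v_i\bar w$ modulo $F^{n+1}$. It moves all $z_i$ into
$F^{n+1}$, and the process converges.

\step2 \emph{The linear parts.}
Conjugation does not change $\mathcal I_i$. By \ref{local-structure}, this ideal is generated
by $y_i$ viewed as an odd element of $\Cl(K)\subset\sC$, and we view it so in this step. The
$y_j$ generate $\Cl(K)$, so $y_i$ is central modulo $a_i$ in the graded sense. Thus
$\mathcal I_i=\sC y_i$, which gives the last assertion of the lemma. Also
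\begin{equation}\label{eq-contraction}
\iota_vy_i=\tfrac12\{v,y_i\}\equiv0\pmod{a_i}\quad\text{for all }v\in\sE .
\end{equation}
By induction on the degree of $z$, this gives $zy_i\equiv z\wedge y_i\pmod{a_i}$. So
$\pr(\mathcal I_i)=Av_i+a_i\sE$, where the vectors $v_i=\pr(y_i)$ are a basis of $K$.

Put $b_{ij}=b(v_i,v_j)$, and expand
\[
v_i=\sum\nolimits_Jd_{iJ}\,y_J\quad\text{and}\quad y_i=\sum\nolimits_Ic_{iI}\,v_I
\]
in Clifford monomials $y_J$ and wedge monomials $v_I$ of odd degree. The matrix $(d_{il})$ of
linear coefficients is the identity modulo $\fm$. The trace $\tau$ kills the nonconstant even
monomials in the $y_j$, as these are commutators. Hence
\[
b_{il}=\tau(v_iy_l)=d_{il}a_l .
\]
Since $(d_{il})$ is invertible, \eqref{eq-contraction} says that $a_lc_{iI}\in(a_i)$ whenever
$l\in I$. Now
\[
\delta_{ij}a_i=\tau(y_iy_j)=b_{ij}+\sum_{|I|=|J|\geq3}\pm\,c_{iI}c_{jJ}
\det(b_{lp})_{l\in I,\,p\in J}.
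\]
Each monomial of such a determinant has one factor in $(a_l)$ with $l\in I$, and another in
$(a_p)$ with $p\in J$. Therefore
\begin{equation}\label{eq-gram}
q(v_i)\in a_iA^\times\quad\text{and}\quad b(v_i,v_j)\in(a_ia_j)\ \text{ for }i\neq j.
\end{equation}

\step3 \emph{Conclusion.}
The conditions \eqref{eq-gram} are preserved on multiplying $v_i$ by a unit and adding an
element of $a_iK$. For general $A$, formation of $\pr(\mathcal I_i)$ commutes with completion.
So by faithful flatness, the last assertion of the lemma holds over $A$, and there is a basis
$v_i$ of $K$ over $A$ satisfying $\pr(\mathcal I_i)=Av_i+a_i\sE$ and \eqref{eq-gram}. For
$j\geq2$, choose $\lambda_j\in(a_j)$ with $\lambda_jq(v_1)=b(v_1,v_j)$, and replace $v_j$ by
$v_j-\lambda_jv_1$. This preserves both properties and makes $v_j$ orthogonal to $v_1$.
Continue with $v_2,v_3,\ldots$.
\end{proof}

We now have a frame near each point. It remains to see that these do not depend on the
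choices made.

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
The assertions about $Z$ are \ref{prop-fibre} and \ref{prop-Z}. Over $S\setminus S_2$ there is
exactly one frame, the singular scheme $\Sing\rho$. Let $s\in S_2\setminus Z$. The data of
\ref{crossed-products}--\ref{lemma-linearize} are finitely presented, so they spread out, with
their properties, to an affine \'etale neighbourhood $U$ of $s$. Together with an orthonormal
basis of $K'$, the $e_i$ define a frame $D^U$ over $U$. Let $A'$ be the strict local ring at any
point $t$ of $U$, and put $I=\{i:a_i(t)=0\}$. Over $A'$, the frame is determined by the set of
submodules
\[
\pr(\mathcal I_i)=A'e_i+a_i\sE\subset\sE,\qquad i\in I.
\]
We describe this set in terms of $(\sX,\sA,\Phi)$ alone. The frames $D^U$ then agree on
overlaps, and so they descend to a frame over $S\setminus Z$.

The strict local rings $R'$ of $\sX$ at the points over $t$ are the local factors of
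$R\otimes A'$. Each is isomorphic to $A'[x_i:i\in I]/(x_i^2-a_i)$, so
\[
\Omega_{R'/A'}\cong\bigoplus\nolimits_{i\in I}R'/(x_i).
\]
By the Krull--Schmidt theorem, the quotients $R'/(x_i)$ are intrinsic to $\sX$, and so are the
images $A'/(a_i)$ of $A'$ in them. Taking $t=s$ also shows that $G'$ permutes the ideals
$(x_i)\subset R$, after shrinking $U$.

For each such quotient, push $\sA\otimes R'/(x_i)$ forward to $\sX\otimes A'/(a_i)$ and apply
$\Phi$. This gives a complex over $\sC_0/(a_i)$. Consider the nonprojective indecomposable
summands $L$ of its sufficiently high syzygies. We claim that their associated modules
$\sC\otimes_{\sC_0}L$ have as annihilators exactly the ideals $\mathcal I_j$ with $j\in I$, as
$R'$, $i$, and $L$ vary. Applying $\pr$ then gives the desired description.

Fix $i$ and sum over $R'$. By \ref{crossed-products}, the object to which $\Phi$ is applied is a
sum of modules $\Gamma/(x_j)$ with $(a_j)=(a_i)$, among which $j=i$ occurs. By
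\ref{prop-morita} and \ref{prop-generators}, $\Phi$ takes $\Gamma/(x_j)$ to a nonzero projective
$\sC_0/(y_j)$-module, up to shift and modulo perfect complexes over $\sC_0/(a_j)$. On
$\sC_0/(a_j)$, multiplication by the normal element $y_j$ has kernel equal to its image. So
nonzero projective $\sC_0/(y_j)$-modules are not projective over $\sC_0/(a_j)$, and their minimal
syzygies are again nonzero projective $\sC_0/(y_j)$-modules. Thus each $L$ is a nonzero
projective $\sC_0/(y_j)$-module for some $j\in I$, and every $j\in I$ occurs.

Since $\mathcal I_j\cap\sC_0=\sC_0y_j$ and $\sC$ contains an odd unit, the module
$\sC\otimes_{\sC_0}L$ is killed by $\mathcal I_j$ and is projective over $\sC_0/(y_j)$. Tensoring
with $\sC_1$ permutes the simple $\sC_0$-modules transitively, so this module is a projective
generator over $\sC_0/(y_j)$, hence faithful. Its annihilator in $\sC$ is thus a graded ideal
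with even part $\sC_0y_j$, and so it is $\mathcal I_j$. This proves the claim.

The last sentence of the theorem follows by taking $Z'=S_2\setminus Z$.
\end{proof}

\section{Complements and applications}\label{sec-applications}
In this section, $S$ is Noetherian and $2$ is invertible on $S$. Call $\Ku(Q)$
\emph{geometric} if it is $S$-linearly equivalent to the twisted derived category of a proper
tame Deligne--Mumford stack over $S$. Locally on $S$, the classification needs no generic
smoothness:

\begin{Corollary}\label{cor-local}
The category $\Ku(Q)$ is geometric over some \'etale neighbourhood of $s\in S$ if and only if
one of the following holds:
\begin{enumerate}
\item $q$ is diagonalizable over the strict local ring at $s$; or
\item $N$ is even, $Q_s$ has corank $2$, and no associated point of $S$ lying in $S_2$
specializes to $s$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm-converse}, and sufficiency from \ref{lemma-diagonal}
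and \ref{prop-co}.
\end{proof}

Often the existence of a frame is itself a local question:

\begin{Lemma}\label{lemma-unique}
Suppose that $\rho$ is generically smooth and that $S_2$ contains no associated point of the
discriminant divisor. For example, $S$ may be normal with $S_2$ of codimension at least $2$.
Then $Q$ has a frame if and only if $q$ is \'etale locally diagonalizable, and the frame is
unique.
\end{Lemma}

\begin{proof}
In a diagonalization, the associated points of $\mathrm V(a_i)$ are associated points of
$\mathrm V(a_1\cdots a_N)$, so they lie outside $S_2$. The corresponding frame is therefore the
schematic closure of $\Sing\rho|_{S\setminus S_2}$.
\end{proof}

\begin{Corollary}\label{cor-low-dimension}
The category $\Ku(Q)$ is geometric in each of the following cases:
\begin{enumerate}
\item $S$ is regular of dimension $1$ and $\rho$ is generically smooth;
\item $S$ is regular of dimension $2$ and $Q$ is regular.
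\end{enumerate}
\end{Corollary}

\begin{proof}
In both cases we produce a frame and apply Theorem~\ref{thm-existence} with $Z=\varnothing$.
For (i), every quadratic form over a discrete valuation ring containing $1/2$ is
diagonalizable. The set $S_1$ is finite, so we may choose a diagonalization near each of its
points independently.

For (ii), work over a strict local ring $A$ as in \ref{local-structure}. Regularity of $Q$ along
$\PP K_k$ says that the linear system $(\fm/\fm^2)^\vee\to\Sym^2K_k^\vee$ defined by $q|_K$ has no
base points. So $c\leq\dim A$. Thus $\rho$ is generically smooth, $S_2$ has codimension $2$, and
$S_3=\varnothing$. If $c=2$, the pencil is spanned by two squares. The Gram matrix of $K$ in some
basis $v_1,v_2$ then has diagonal entries $a_1,a_2$ generating $\fm$, and off-diagonal entry
$\lambda_1a_1+\lambda_2a_2$ with $\lambda_i\in\fm$. By Hensel's lemma, the equations
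$t_i+(1+t_1t_2)\lambda_i=0$ have a solution in $\fm$. Then $v_1+t_2v_2$ and $t_1v_1+v_2$ are an
orthogonal basis. Conclude by \ref{lemma-unique}.
\end{proof}

Part (i) covers the real family $tT_1T_2+T_3^2+T_4^2$ of \cite[Example 7.28]{CO}, whose cover
$\tilde S_2$ does not split. Part (ii) extends \cite[Theorem 5.10]{Xie}, with a stack in place of
a surface, to every relative dimension and to residue fields which need not be algebraically
closed. For general families over larger bases, the answer is negative:

\begin{Corollary}\label{cor-generic}
Suppose that $S_2$ is nonempty and has codimension at least $3$ in $S$. Then $\Ku(Q)$ is
geometric if and only if $N$ is even, $S_3=\varnothing$, and $\tilde S_2\to S_2$ splits.
\end{Corollary}

\begin{proof}
If $q$ were diagonalizable at a generic point of $S_2$, then $S_2$ would locally contain some
$\mathrm V(a_i,a_j)$ passing through that point. This has codimension at most $2$. So $Z=S_2$ in
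Theorem~\ref{thm-converse}. The converse is \ref{prop-co}.
\end{proof}

\begin{Example}\label{example-global}
In general, local diagonalizability is not enough. Let $S=\PP^1\times\mathbf A^1$ over
$\mathbf C$, with coordinate $t$ on $\mathbf A^1$, and consider the conic bundle
\[
q=tT_1T_2+T_3^2\quad\text{on}\quad\sE=\sO(1)\oplus\sO(-1)\oplus\sO .
\]
It is Zariski locally diagonalizable, so $\Ku(Q)$ is locally geometric. A frame would be an
\'etale double cover of $\{t=0\}=\PP^1$, and so would split. It would decompose
$\sO(1)\oplus\sO(-1)$ into two line bundles, orthogonal for the regular form $T_1T_2$. These would
be self-dual, hence trivial, which is impossible. By Theorem~\ref{thm-converse}, $\Ku(Q)$ is not
geometric.
\end{Example}

\end{document}
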